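\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Unique continuation for a degenerate parabolic equation\\
by averaging in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cannarsa, Tort and Yamamoto proved that a solution of a weakly degenerate heat
equation on an interval is zero if its value and its conormal derivative vanish
at the point of degeneracy. We give a short proof which consists in integrating
the equation twice in space and averaging it repeatedly in time. It uses no
Carleman estimate, spectral theory or analyticity, and needs no boundary
condition at the other endpoint. Approximate controllability by Dirichlet
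controls at the point of degeneracy follows by duality.

\medskip
\noindent\textbf{Keywords:} degenerate parabolic equations; unique continuation;
approximate controllability; Volterra operator; Steklov averages

\noindent\textbf{AMS Subject Classification:} 35K65; 35B60; 93B05
\end{abstract}

\section{Introduction}

This note concerns the heat equation with the diffusion coefficient $x^\alpha$,
which vanishes at one end of the space interval. It is a standard model for
degenerate problems such as the Crocco equation of boundary layer theory
(see \cite{BR}).

With controls distributed in the interior, null controllability was established
in \cite{CMV08} for $0\le\alpha<2$. In the weakly degenerate range
$0\le\alpha<1$ one may also act at the point of degeneracy, which leads to the
problem
\begin{equation}\label{control}
\begin{cases}
u_t-(x^\alpha u_x)_x=0 & (x,t)\in Q:=(0,1)\times(0,T),\\
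u(0,t)=g(t),\quad u(1,t)=0 & t\in(0,T),\\
u(x,0)=u_0(x) & x\in(0,1).
\end{cases}
\end{equation}
Cannarsa, Tort and Yamamoto \cite{CTY} showed that \eqref{control} is
approximately controllable. They deduced this from their main theorem, a unique
continuation property for the adjoint operator
\[
Lv:=v_t+(x^\alpha v_x)_x .
\]
It asserts that a solution of $Lv=0$ with homogeneous Dirichlet conditions is
zero as soon as
\begin{equation}\label{cauchy}
v(0,t)=(x^\alpha v_x)(0,t)=0\qquad\text{for a.e. }t\in(0,T).
\end{equation}
Their proof combines a local Carleman estimate, a cut-off argument, unique
continuation for uniformly parabolic equations, and analyticity of the semigroup.

Null controllability of \eqref{control} was later obtained by transmutation
\cite{Gueye}, by the flatness approach \cite{MRR}, and by the moment method
\cite{CMV17}. The shortest route to unique continuation that we know from the
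literature is the spectral one, which goes back to Fattorini \cite{Fat} (see
\cite{BT} for unbounded control operators). One constructs a basis of
eigenfunctions, and checks that the eigenvalues are simple and that no
eigenfunction has zero conormal derivative at $x=0$; in \cite{CMV17} these facts
are read off from Bessel functions. One then expands $(x^\alpha v_x)(0,t)$ in a
Dirichlet series, continues it analytically to a half-line, and concludes that
its coefficients vanish.

In this note, we prove the theorem directly from the fundamental theorem of
calculus. By \eqref{cauchy}, the equation can be written as $v=-Kv_t$, where $K$
is a double integral in $x$. Averaging over a time interval of length $h$ turns
$v_t$ into a difference quotient, which costs a factor $2/h$. After $n$ averages
with $h=\delta/n$ the total cost is $(2n/\delta)^n$, whereas $K^n$ gains
essentially $(n!)^{-2}$. Thus certain averages of $v$ over $[t,t+\delta]$ tend to
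zero, and $v$ vanishes by continuity. The only estimate required is a bound for
$K^n$, which is the usual Picard estimate behind uniqueness for the ordinary
differential equation $(x^\alpha w')'=\lambda w$. The spectral proof also needs
that uniqueness, for its assertions about eigenfunctions; all its other steps
are dispensed with here.

The ingredients are classical. The balance between time derivatives and
$(n!)^{2}$ goes back to Holmgren's work on the heat equation \cite{Hol}. The
closest earlier work is that of Martin, Rosier and Rouchon \cite{MRR}, where
iterated double integrals, estimated by the same kind of induction, are paired
with Gevrey functions of time in order to construct solutions; see also
\cite{Moy}. Repeated averaging is the familiar device for building cut-off
functions with controlled derivatives \cite[Section~1.3]{Hor}. Our contribution
is to apply it to the solution itself, so that no time regularity has to be
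proved. The Carleman estimate of \cite{CTY} is bypassed, and we do not reprove it.

Section~\ref{se:est} contains the estimate for the averages, and
Section~\ref{se:uc} the unique continuation theorem; these two sections rely on
no outside result. In Section~\ref{se:ac} we recover approximate controllability.

\section{An estimate for repeated averages in time}\label{se:est}

Throughout, $0\le\alpha<1$ and $T>0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$
for the scalar product and the norm of $L^2(0,1)$. As in \cite{CTY}, we denote by
$H^1_{\alpha,0}(0,1)$ the space of absolutely continuous functions $w$ on $[0,1]$
with $x^{\alpha/2}w_x\in L^2(0,1)$ and $w(0)=w(1)=0$, and we put
\[
D(A):=\{w\in H^1_{\alpha,0}(0,1):\ x^\alpha w_x\in H^1(0,1)\},
\qquad Aw:=(x^\alpha w_x)_x .
\]
For $f\in L^2(0,1)$, define
\[
(Kf)(x):=\int_0^x y^{-\alpha}\int_0^y f(z)\,dz\,dy .
\]

\begin{lemma}\label{le:K}
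For all $f\in L^2(0,1)$ and $n\ge1$,
\begin{equation}\label{Kn}
|(K^nf)(x)|\le\frac{2\|f\|\,x^{n-1}}{((n-1)!)^2},\qquad 0<x\le1 .
\end{equation}
In particular, $K^n$ is bounded on $L^2(0,1)$, with norm at most $2n^2/(n!)^2$.
\end{lemma}

\begin{proof}
We use $y^{-\alpha}\le y^{-1}$. The Cauchy--Schwarz inequality gives
$|(Kf)(x)|\le\|f\|\int_0^x y^{-1/2}\,dy\le2\|f\|$, which is the case $n=1$.
If $|(K^nf)(z)|\le Cz^{n-1}$ on $(0,1]$, then
\[
|(K^{n+1}f)(x)|\le C\int_0^x \frac1y\cdot\frac{y^n}{n}\,dy=\frac{Cx^n}{n^2},
\]
and \eqref{Kn} follows by induction.
\end{proof}

\subsection{Statement of the estimate}

We call $v$ a \emph{solution with zero Cauchy data} if $v\in H^1(0,T;L^2(0,1))$
and, for a.e.\ $t\in(0,T)$, the functions $v(\cdot,t)$ and
$x^\alpha v_x(\cdot,t)$ are absolutely continuous on $[0,1]$, both vanish at
$x=0$, and $Lv(\cdot,t)=0$ a.e.\ in $(0,1)$. Nothing is imposed at $x=1$. We
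identify $v$ with its continuous representative $[0,T]\to L^2(0,1)$ and set
$M:=\max_{[0,T]}\|v(t)\|$.

For $h>0$, the average and the difference quotient of a continuous function
$w:[0,\tau]\to L^2(0,1)$ are defined for $0\le t\le\tau-h$ by
\[
(S_hw)(t):=\int_0^1w(t+hs)\,ds,\qquad
(D_hw)(t):=\frac{w(t)-w(t+h)}{h}.
\]

\begin{theorem}\label{th:est}
Let $v$ be a solution with zero Cauchy data. If $n\ge1$, $h>0$ and
$0\le t\le T-nh$, then
\begin{equation}\label{est}
\|(S_h^nv)(t)\|\le\frac{2n^2}{(n!)^2}\Big(\frac2h\Big)^nM .
\end{equation}
\end{theorem}

\subsection{Proof of Theorem~\ref{th:est}}

For a.e.\ $t$, integrate $(x^\alpha v_x)_x=-v_t$ from $0$ to $y$, divide by
$y^\alpha$, and integrate from $0$ to $x$. By \eqref{cauchy} there are no
boundary terms, so $v(t)=-Kv_t(t)$. Since $K$ is bounded, averaging this
identity over $[t,t+h]$ gives
\[
S_hv=KD_hv\qquad\text{on }[0,T-h].
\]
The operators $S_h$, $D_h$ and $K$ commute, because the first two are built from
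translations in $t$ and the third acts on $x$ alone. Hence, by induction,
\[
S_h^nv=K^nD_h^nv\qquad\text{on }[0,T-nh].
\]
Each application of $D_h$ multiplies the maximum norm by at most $2/h$, so
$\|(D_h^nv)(t)\|\le(2/h)^nM$. Lemma~\ref{le:K} now yields \eqref{est}.\qed

\section{The unique continuation theorem}\label{se:uc}

The second assertion below is the theorem of \cite[Section~3]{CTY}.

\begin{theorem}\label{th:uc}
Every solution with zero Cauchy data vanishes identically. In particular, if
$v\in L^2(0,T;D(A))\cap H^1(0,T;L^2(0,1))$ satisfies $Lv=0$ in $Q$ and
\eqref{cauchy}, then $v\equiv0$ in $Q$.
\end{theorem}

\begin{proof}
Fix $0\le t<t+\delta\le T$ and take $h=\delta/n$. Then
\[
(S_h^nv)(t)=\int_{[0,1]^n}v\Big(t+\delta\,\frac{s_1+\dots+s_n}{n}\Big)\,
ds_1\cdots ds_n
\]
is an average of values of $v$ on $[t,t+\delta]$. By the triangle inequality,
\eqref{est} and $n^n\le e^nn!$,
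\[
\|v(t)\|\le\max_{t\le s\le t+\delta}\|v(s)-v(t)\|
+\frac{2Mn^2}{n!}\Big(\frac{2e}{\delta}\Big)^n .
\]
Letting $n\to\infty$ and then $\delta\to0$, we obtain $v(t)=0$.

For the second assertion, note that $w$ and $x^\alpha w_x$ are absolutely
continuous on $[0,1]$ for every $w\in D(A)$. Thus $v$ is a solution with zero
Cauchy data.
\end{proof}

\begin{remark}
The coefficient entered only through the inequality $x^\alpha\ge x$ and the fact
that it does not depend on $t$. The first assertion therefore holds, with the
same proof, when $x^\alpha$ is replaced by any measurable function $a(x)\ge x$.
\end{remark}

\section{From the adjoint problem to approximate controllability}\label{se:ac}

What remains is the usual duality argument, as in \cite[Section~4]{CTY}.

\subsection{Solutions of \eqref{control}}

We recall the standard setting (see \cite[Section~2.1]{CMV17}). The operator $A$
is self-adjoint and negative in $L^2(0,1)$. It therefore generates a semigroup of
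self-adjoint contractions $e^{tA}$, and for each $z\in L^2(0,1)$ the map
$t\mapsto e^{tA}z$ is continuous on $[0,\infty)$, is of class $C^1$ on
$(0,\infty)$, and for $t>0$ takes values in $D(A)$ and has derivative $Ae^{tA}z$.

The function $\rho(x):=1-x^{1-\alpha}$ satisfies $\rho(0)=1$, $\rho(1)=0$ and
$x^\alpha\rho_x=\alpha-1$. For $u_0\in L^2(0,1)$ and $g\in H^1_0(0,T)$, the
substitution $u=y+g\rho$ turns \eqref{control} into $y'=Ay-g'\rho$, $y(0)=u_0$.
The mild solution of \eqref{control} is accordingly
\begin{equation}\label{mild}
u_g(t)=e^{tA}u_0+g(t)\rho-\int_0^tg'(s)\,e^{(t-s)A}\rho\,ds .
\end{equation}
For $u_0\in H^1_{\alpha,0}(0,1)$, this is the solution considered in \cite{CTY}.

\subsection{Density of the reachable states}

\begin{theorem}\label{th:ac}
For all $u_0,u_T\in L^2(0,1)$ and $\epsilon>0$, there is a control
$g\in C_c^\infty(0,T)\subset H^1_0(0,T)$ such that $\|u_g(T)-u_T\|\le\epsilon$.
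\end{theorem}

\begin{proof}
By \eqref{mild}, it suffices to show that the linear space of the vectors
$\int_0^Tg'(t)\,e^{(T-t)A}\rho\,dt$, with $g\in C_c^\infty(0,T)$, is dense in
$L^2(0,1)$. Let $z$ be orthogonal to this space and put $v(t):=e^{(T-t)A}z$, so
that $v_t=-Av$ for $t<T$. Then
\[
\int_0^Tg'(t)\,(\rho,v(t))\,dt=0\qquad\text{for all }g\in C_c^\infty(0,T),
\]
and hence $(\rho,v(t))$ is constant. Differentiating in $t$ and integrating by
parts in $x$, we find for $0<t<T$
\[
0=(\rho,Av(t))=-(x^\alpha v_x)(0,t)+(1-\alpha)\int_0^1v_x(x,t)\,dx
=-(x^\alpha v_x)(0,t),
\]
where we used $v(0,t)=v(1,t)=0$. So Theorem~\ref{th:uc} applies on $(0,T')$ for
every $T'<T$. Thus $v=0$ on $[0,T)$, and $z=\lim_{t\to T}v(t)=0$.
\end{proof}

\end{document}
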